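\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\title[Finite-gap operators with cyclic symmetry]{Finite-gap operators with cyclic symmetry and a conjecture of Etingof and Rains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider differential operators
\[L=\partial^n+a_2(x)\partial^{n-2}+\dots+a_n(x)\]
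on an elliptic curve that are invariant under an automorphism of order $\ell\in\{2,3,4,6\}$, where $\ell$ divides $n$. Apart from the points with nontrivial stabilizer, the poles form $N$ orbits and have indices $-1,1,\dots,n-2,n$. We prove the following.
\begin{itemize}
\item[(i)] For $n=\ell$, the algebraically integrable operators correspond bijectively to the critical points of the lowest crystallographic elliptic Calogero--Moser Hamiltonian of $S_N\ltimes\Z_\ell^N$. This was conjectured by Etingof and Rains.
\item[(ii)] The same holds for every multiple $n$ of $\ell$, with Hamiltonians of degree $n$.
\item[(iii)] For $\ell=3,4,6$ and every $N$, such operators of order $\ell$ exist for all integral parameters outside a hypersurface.
\end{itemize}
The overdetermined Frobenius conditions at a pole are reduced to two obstructions, and these are identified with partial derivatives of the Hamiltonian.
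\end{abstract}

\maketitle

\section{Introduction}

Let $\ell\in\{2,3,4,6\}$ and $\epsilon=e^{2\pi i/\ell}$, and let $E=\C/\Lambda$ be an elliptic curve with $\epsilon\Lambda=\Lambda$. This paper concerns the operators
\begin{equation}\label{L}
L=\partial^n+a_2(x)\partial^{n-2}+\dots+a_n(x),\qquad \partial=\tfrac{d}{dx},\quad n=r\ell,
\end{equation}
that have elliptic coefficients and are invariant under $x\mapsto\epsilon x$. Such an operator is \emph{algebraically integrable}, or \emph{finite-gap}, if it commutes with a differential operator of order prime to $n$. The Lam\'e operator $\partial^2-g(g+1)\wp(x)$ with $g\in\mathbb{N}$ is the basic example.

Near a point $a$ we always write $t=x-a$. If $a$ is a regular singular point, then $Lt^s=t^{s-n}(\chi(s)+O(t))$, and the roots of $\chi$ are the \emph{indices} at $a$. Integrability is a local property.

\begin{Theorem}[{\cite{Wei}, \cite[Section 2]{ER}}]\label{thmA}
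The operator \eqref{L} is algebraically integrable if and only if its singular points are regular and, for every $\lambda\in\C$, all solutions of $L\psi=\lambda\psi$ are meromorphic.
\end{Theorem}

We allow two kinds of singular points.
\begin{itemize}
\item A \emph{fixed point} is a point $\eta\in E$ whose stabilizer in $\Z_\ell=\langle\epsilon\rangle$ has order $m=m_\eta>1$. To each orbit of fixed points we attach numbers $\nu_1,\dots,\nu_m$ with sum $m(m-1)/2$, and we put
\begin{equation}\label{mu}
\mu_k=\nu_k-\tfrac{m-1}{2}.
\end{equation}
The collection $\nu$ is \emph{integral} if, at each $\eta$, the $\nu_k$ are integers that are distinct modulo $m$. The indices prescribed at $\eta$ are
\begin{equation}\label{ind1}
\nu_k+jm,\qquad 1\le k\le m,\quad 0\le j<n/m.
\end{equation}
\item The \emph{moving poles} form $N\ge1$ distinct free orbits, represented by $z_1,\dots,z_N$. The indices prescribed there are
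\begin{equation}\label{ind2}
-1,\ 1,\ 2,\ \dots,\ n-2,\ n .
\end{equation}
\end{itemize}
For integral $\nu$, let $\Op_n(\nu,N)$ be the set of algebraically integrable operators \eqref{L} with exactly these singularities. An eigenfunction with a pole at $z_i$ is a multiple of $t^{-1}+p_i+O(t)$, where $p_i$ does not depend on $\lambda$ (Lemma \ref{lem-ind}). Thus $L$ determines a point $(z,p)$ of $T^*E^N$, up to the group $G=S_N\ltimes\Z_\ell^N$. This group permutes the pairs $(z_i,p_i)$ and rotates each of them by $(z_i,p_i)\mapsto(\epsilon z_i,\epsilon^{-1}p_i)$.

For $n=2$, Airault, McKean and Moser \cite{AMM} found that the poles of an elliptic finite-gap potential are an equilibrium of the Calogero--Moser system. For even potentials the corresponding equations, studied by Treibich \cite{T}, describe the equilibria of the Inozemtsev system. Etingof, Felder, Ma and Veselov \cite{EFMV} attached a system of this kind to each of the groups $G$. We recall its description.

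The reflection hypertori of $G$ are $z_i=\eta$ and $z_i=\epsilon^kz_j$. Let $\cP\subset T^*E^N$ be the part lying over their complement. Up to $G$, the hypertori are of two types, and we attach the following data to them:
\begin{itemize}
\item to $z_1=\eta$, the coordinates $(u,q)=(z_1-\eta,p_1)$ and the numbers $m,\mu_k$ of $\eta$;
\item to $z_1=z_2$, the coordinates $(u,q)=(\frac{z_1-z_2}2,\frac{p_1-p_2}2)$, with $m=2$ and $\mu_{1,2}=\pm\frac12$. Here $\frac{z_1+z_2}2$ and $\frac{p_1+p_2}2$ count among the remaining positions and momenta.
\end{itemize}
In both cases put $\Pi(y)=\prod_{k=1}^m(y-\mu_k)$ and
\begin{equation}\label{ABC}
A=u^m,\qquad B=uq,\qquad C=\prod_{k=1}^m\Big(q-\frac{\mu_k}{u}\Big),\qquad\text{so that } AC=\Pi(B).
\end{equation}
These functions generate the classical spherical Cherednik algebra of $\Z_m$. Indeed, $C$ is the $m$-th power of the Dunkl operator $q+u^{-1}\sum_{s\neq1}c_ss$, where $\sum c_ss$ has eigenvalues $-\mu_k$. The coupling on $z_1=z_2$ has been normalized by scaling $p$.

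Let $\cH_\mu$ be the algebra of $G$-invariant holomorphic functions on $\cP$ that are polynomial in $p$ and satisfy the following condition.
\begin{itemize}
\item[$(*)$] Near each point lying on exactly one hypertorus, the function is a polynomial in $B$, $C$ and the remaining momenta, with coefficients holomorphic in $A$ and the remaining positions.
\end{itemize}

\begin{Theorem}[\cite{EFMV}]\label{thmB}
The Hamiltonians of the classical crystallographic elliptic Calogero--Moser system of $G$ are global sections of a sheaf of spherical Cherednik algebras; in particular they lie in $\cH_\mu$. They Poisson commute, and their leading terms in $p$ generate $\C[p]^G$.
\end{Theorem}

The lowest Hamiltonian has leading term $\sum p_i^\ell$. It is unique up to an additive constant (Lemma \ref{lem-symbol}). Etingof and Rains \cite[Section 4]{ER} proposed the following generalization of \cite{AMM}.

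\medskip
\noindent\textbf{Conjecture.} \emph{The operators in $\Op_\ell(\nu,N)$ correspond to the critical points of the lowest Hamiltonian, taken with suitable parameters.}
\medskip

They verified this for $\ell=2,3$, where the Hamiltonian is known in closed form. To our knowledge the cases $\ell=4,6$ have remained open.

\begin{remark}
Both sides of the conjecture are hard to write down. At a moving pole, the method of Frobenius gives one condition for each pair of indices, and each condition must hold identically in $\lambda$. It is not evident that only two equations per pole remain. The Hamiltonian, for its part, is obtained in \cite{EFMV} as a singular limit of elliptic Dunkl operators or by a cohomological argument.
\end{remark}

Our first result proves the conjecture and identifies the parameters.

\begin{theorem}\label{thm1}
Let $\nu$ be integral and let $\mu$ be given by \eqref{mu}. Then $L\mapsto(z,p)$ is a bijection from $\Op_\ell(\nu,N)$, modulo additive constants, onto the set of $G$-orbits of critical points in $\cP$ of the lowest Hamiltonian.
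\end{theorem}

This is the case $r=1$ of a statement for all orders. For arbitrary complex $\nu$ and $j\ge1$, an explicit recursion in Section \ref{sec-global} produces functions and differential operators
\[I_{j\ell}(z,p)=\sum_ip_i^{j\ell}+\cdots,\qquad L_{j\ell}(z,p)=\partial^{j\ell}+\cdots .\]
For $f=(f_0,\dots,f_{r-1})\in\C^r$ we set $f_r=1$ and
\[I_f=\sum_{j=1}^rf_jI_{j\ell},\qquad L_f=f_0+\sum_{j=1}^rf_jL_{j\ell}.\]

\begin{theorem}\label{thm2}\
\begin{itemize}
\item[(1)] For every $\nu$, all $I_{j\ell}$ belong to $\cH_\mu$, and $\cH_\mu=\C[I_\ell,\dots,I_{N\ell}]$ is the algebra of Hamiltonians in Theorem \ref{thmB}.
\item[(2)] Let $\nu$ be integral. Then $(f,z,p)\mapsto L_f(z,p)$ is a bijection onto $\Op_{r\ell}(\nu,N)$ from the set of pairs consisting of $f\in\C^r$ and a $G$-orbit of critical points of $I_f$ in $\cP$.
\end{itemize}
\end{theorem}

The correspondence produces finite-gap operators with any number of poles.

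\begin{theorem}\label{thm3}
Let $\ell\in\{3,4,6\}$ and $N\ge1$. There is a nonzero polynomial $\Delta$ on the affine space of parameters $\nu$ such that $\Op_\ell(\nu,N)\ne\emptyset$ whenever $\nu$ is integral and $\Delta(\nu)\ne0$.
\end{theorem}

The integral parameters are Zariski dense, since they include all $\nu_k=k-1+mn_k$ with $n_k\in\Z$ and $\sum n_k=0$. We do not count the critical points, and, as in the conjecture, we do not treat moving poles with indices other than \eqref{ind2}.

Chen and Lin \cite{CL} also met an overdetermined Frobenius system, for a third order Lam\'e equation. They used the symmetry of the torus to sort the exponents into residue classes, and let the operator act on spaces of functions of a prescribed shape, so that a single obstruction survives. Our reduction is similar and works in every order. No obstruction survives at a fixed point, and exactly two survive at a moving pole.

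Our tools have precedents. The local spaces are those of Cannings--Holland \cite{CH} and Wilson \cite{Wil}, and their microlocal form appears in the work of Ben-Zvi and Nevins \cite{BN}. Reading Hamiltonians from Bloch multipliers goes back to Krichever \cite{K}; for the whole KP hierarchy without symmetry, see Prokofev--Zabrodin \cite{PZ}. Chalykh and Silantyev \cite{CS} related a KP hierarchy to the \emph{rational} Calogero--Moser system of $G$. The limit in Section \ref{sec-exist} is modelled on Conti--Masoero \cite{CM}. What we add is the treatment of the fixed points on an elliptic curve, through the operator \eqref{R} and the identity \eqref{key}.

Section \ref{sec-pre} contains the local theory, and Section \ref{sec-global} constructs $I_n$ and $L_n$. Theorem \ref{thm2}-(1) is proved in Section \ref{sec-coll}. Theorems \ref{thm2}-(2) and \ref{thm1} are proved in Section \ref{sec-grad}, and Theorem \ref{thm3} in Section \ref{sec-exist}.

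\section{Preliminaries}\label{sec-pre}

In this section we work with germs at one point. We write $\cO$ for the holomorphic germs and put $\theta=t\partial$.

\subsection{Invariant spaces of Laurent series}

Let $S\subset\Z$ be bounded below and contain all large integers. Denote by $V_S$ the space of meromorphic germs whose Laurent series is supported on $S$. For $j\geq0$, the set $S\setminus(S+j)$ has at least $j$ elements, and it has exactly $j$ if $S+j\subset S$.

\begin{lemma}\label{lem-V}
Suppose $S+n\subset S$, and let $L$ be a monic differential operator of order $n$ with meromorphic coefficients. The following are equivalent.
\begin{itemize}
\item[(a)] $LV_S\subset V_S$.
\item[(b)] $L$ is regular singular with indices $S\setminus(S+n)$, and for every $\lambda$ all solutions of $L\psi=\lambda\psi$ lie in $V_S$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (a) and write $L=\sum_jt^{-j}P_j(\theta)$ with $\deg P_j\le n$. Then $P_j$ vanishes on $S\setminus(S+j)$. Hence $P_j=0$ for $j>n$, and the roots of the monic polynomial $P_n$ are the elements of $S\setminus(S+n)$.

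Start from $t^s$, where $s$ is an index. At each stage of the Frobenius recursion the error lies in $V_S$ and has some order $s'>s-n$. Since $s'+n\in S+n$ is not an index, adding a multiple of $t^{s'+n}$ removes the leading term of the error. We obtain $n$ independent formal solutions supported on $S$. They converge because the singularity is regular.

Assume (b). For each index $s$ there is a unique solution $\psi_s=t^s+\cdots$ in which no other index occurs as an exponent. By the Frobenius recursion its coefficients are polynomials in $\lambda$, and
\[\psi_s=\sum_{j\ge0}\lambda^j\psi_{s,j},\qquad \psi_{s,j}=O(t^{s+jn}).\]
The formal series $\psi_{s,j}$ are supported on $S$ and satisfy $L\psi_{s,0}=0$ and $L\psi_{s,j}=\psi_{s,j-1}$. It follows that $\psi_{s,j}$ has order exactly $s+jn$. These orders exhaust $S$. So every element of $V_S$ is a $t$-adically convergent combination of the $\psi_{s,j}$, and (a) follows.
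\end{proof}

For a point $a$ and $p\in\C$ we put
\[V_{a,p}=\C\,(t^{-1}+p)+t\cO=e^{pt}V_{\{-1,1,2,3,\dots\}}.\]
At a fixed point $\eta$ we put
\[\vartheta=\theta-\tfrac{m-1}2,\qquad D_\eta=t^{-m}\prod_k(\theta-\nu_k)=t^{-m}\Pi(\vartheta).\]
Let $\cB_\eta$ be the algebra generated by $\theta$, $D_\eta$ and the holomorphic germs in $t^m$.

\begin{lemma}\label{lem-ind}
Let $L$ be of the form \eqref{L}.
\begin{itemize}
\item[(1)] $L$ is regular singular at $a$ with indices \eqref{ind2}, and has only meromorphic eigenfunctions there, if and only if $LV_{a,p}\subset V_{a,p}$ for some $p$. In that case all eigenfunctions lie in $V_{a,p}$, so $p$ is unique.
\item[(2)] Let $\nu$ be integral. Then $L$ is regular singular at $\eta$ with indices \eqref{ind1}, and has only meromorphic eigenfunctions there, if and only if $L\in\cB_\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Suppose $L$ has the stated indices and only meromorphic eigenfunctions. Since $0$ is not an index, the first step of the Frobenius recursion determines the constant term $p$ of a solution $t^{-1}+p+\cdots$. This step does not involve $\lambda$, because $n\ge2$. Hence all eigenfunctions lie in $V_{a,p}$. Both implications now follow from Lemma \ref{lem-V}, applied to $e^{-pt}Le^{pt}$.

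(2) Take $S=\bigcup_k\{\nu_k,\nu_k+m,\nu_k+2m,\dots\}$. The generators of $\cB_\eta$ preserve $V_S$, so Lemma \ref{lem-V} gives one implication.

Conversely, each space of meromorphic eigenfunctions is stable under the stabilizer of $\eta$. It is therefore spanned by series supported on single residue classes modulo $m$. The order of such a series is an index, so the series lies in $V_S$. By Lemma \ref{lem-V}, $L=\sum_jt^{-jm}P_j(\theta)$ preserves $V_S$. For $j>0$, the polynomial $P_j$ then vanishes at $\nu_k+im$ for $0\le i<j$. Thus $t^{-jm}P_j(\theta)\in D_\eta^j\,\C[\theta]$, and $L\in\cB_\eta$.
\end{proof}

\subsection{Local dressing operators}

We use formal pseudodifferential operators $P=\sum_{j\le j_0}b_j\partial^j$ with meromorphic coefficients. The differential part of $P$ is denoted by $P_+$, and $\res P=b_{-1}$. The residue of a commutator is the derivative of a differential polynomial in the coefficients. Therefore
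\[\Tr_aP=\Res_{x=a}\res P\]
vanishes on commutators.

We call $P$ \emph{regular} at $a$ if all $b_j$ are holomorphic there. A \emph{dressing} is an operator $1+w_1\partial^{-1}+\cdots$. Two dressings $K,K'$ are \emph{equivalent} at $a$ if $K^{-1}K'$ is regular at $a$.

At a moving pole put $\nabla=\partial-p$ and
\begin{equation}\label{Ka}
K_{a,p}=1-t^{-1}\nabla^{-1},\qquad\text{so that}\qquad K_{a,p}^{-1}=1+\nabla^{-1}t^{-1}=\nabla^{-1}t^{-1}\nabla t .
\end{equation}

\begin{lemma}\label{lem-mov}
Write $K=K_{a,p}$ and $V=V_{a,p}$.
\begin{itemize}
\item[(1)] If a differential operator $M$ maps $\cO$ into $V$, then $K^{-1}M$ is regular. If $M$ preserves $V$, then $K^{-1}MK$ is regular.
\item[(2)] If $K^{-1}PK$ is regular, then
\[P_+=M+\alpha t+\beta\nabla,\qquad \alpha,\beta\in\C,\quad MV\subset V.\]
Moreover, $P_+$ preserves $V$ if and only if $\alpha=\beta=0$.
\end{itemize}
\end{lemma}

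\begin{proof}
After conjugating by $e^{pt}$ we may assume $p=0$.

(1) A differential operator that preserves $\cO$ has holomorphic coefficients. If $M\cO\subset V$, then $t^{-1}\partial tM$ preserves $\cO$, and so $K^{-1}M$ is regular by \eqref{Ka}. If $MV\subset V$, apply this to $MK\partial$, noting that $K\partial=\partial-t^{-1}$ maps $\cO$ into $V$.

(2) The leading term $b\,\partial^j$ of $P$ is also that of $K^{-1}PK$, so $b\in\cO$. The operator $\partial+t^{-1}$ maps $V$ into $\cO$. We lower the order of $P$ by subtracting
\[
\begin{array}{ll}
(\partial-t^{-1})\,b\,\partial^{j-2}(\partial+t^{-1})&\text{if } j\ge2,\\[2pt]
tb_1(\partial+t^{-1})+\beta K\partial K^{-1}&\text{if } j=1,\ b=\beta+tb_1,\\[2pt]
b_0+t^2b_2+\alpha KtK^{-1}&\text{if } j=0,\ b=b_0+\alpha t+t^2b_2.
\end{array}
\]
Apart from the terms with $\alpha$ and $\beta$, these are differential operators preserving $V$. By (1), the hypothesis on $P$ survives each subtraction. Since $(K\partial K^{-1})_+=\partial$ and $(KtK^{-1})_+=t$, we obtain the decomposition. Finally, $(\alpha t+\beta\partial)t^{-1}=\alpha-\beta t^{-2}$ lies in $V$ only if $\alpha=\beta=0$.
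\end{proof}

At a fixed point, $D_\eta$ has no term of order $m-1$. Hence there is a unique dressing $K_\eta=\sum_jc_jt^{-j}\partial^{-j}$ with
\[D_\eta K_\eta=K_\eta\partial^m.\]
Indeed, this equation gives each $mj\,c_j$ as a combination of $c_0,\dots,c_{j-1}$. The $c_j$ are polynomials in $\nu$, and $K_\eta$ commutes with $\theta$.

\begin{lemma}\label{lem-fix}
Let $\nu$ be arbitrary.
\begin{itemize}
\item[(1)] If $M\in\cB_\eta$, then $K_\eta^{-1}MK_\eta$ is regular.
\item[(2)] If $P$ is invariant under the stabilizer of $\eta$ and $K_\eta^{-1}PK_\eta$ is regular, then $P_+\in\cB_\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Conjugation sends $\theta$, $D_\eta$ and $t^m=\Pi(\vartheta)D_\eta^{-1}$ to the regular operators $\theta$, $\partial^m$ and $\Pi(\vartheta)\partial^{-m}$. For a germ $b(t^m)$, the polar part of each coefficient of $K_\eta^{-1}bK_\eta$ involves only finitely many Taylor coefficients of $b$. So the case of a polynomial $b$ suffices.

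(2) If $P$ has order $i+mj\ge0$ with $0\le i<m$, its leading coefficient is holomorphic and, by invariance, has the form $t^ib(t^m)$. Subtract $b(t^m)\theta^iD_\eta^j$ and repeat, using (1).
\end{proof}

\section{The global dressing operator}\label{sec-global}

From here until the proof of Theorem \ref{thm2}-(2), $\nu$ is arbitrary. Fix $(z,p)\in\cP$, and let $\Sigma\subset\C$ be the preimage of the fixed points and of the points $\epsilon^kz_i$. For $a\in\Sigma$ let $K_a$ be the corresponding model of Section \ref{sec-pre}, where the momentum at $a\equiv\epsilon^kz_i$ is $p_a=\epsilon^{-k}p_i$. For $a\notin\Sigma$ let $K_a=1$.

For $\omega\in\Lambda$ put $\omega^*=\pi\bar\omega/\operatorname{Area}(E)$. A positively oriented basis of $\Lambda$ satisfies
\begin{equation}\label{leg}
\omega_1^*\omega_2-\omega_2^*\omega_1=2\pi i.
\end{equation}
By Legendre's relation, subtracting a suitable linear function from the Weierstrass function $\zeta$ gives a function $Z$ with $Z(x+\omega)=Z(x)+\omega^*$.

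\begin{lemma}\label{lem-K}
There are a dressing $K$, with coefficients meromorphic on $\C$, and a series $h(k)=\sum_{j\ge1}h_jk^{-j}$ such that
\begin{itemize}
\item[(K1)] $K$ is equivalent to $K_a$ at every $a\in\C$;
\item[(K2)] $K(x+\omega)=K(x)\exp(\omega^*h(\partial))$ for all $\omega\in\Lambda$.
\end{itemize}
The series $h$ is unique, and $K$ is unique up to a right factor with constant coefficients.
\end{lemma}

\begin{proof}
Write the symbol $w(x,k)=\sum w_jk^{-j}$ of $K$ as $\exp\sum_{j\ge1}s_j(x)k^{-j}$. Then (K2) says that $s_j(x+\omega)=s_j(x)+\omega^*h_j$.

Let $K^{(j)}$ have symbol $\exp\sum_{i\le j}s_ik^{-i}$, with $K^{(0)}=1$. Suppose that $s_1,\dots,s_{j-1}$ satisfy (K2), and that for each $a$ the coefficients of $\partial^{-1},\dots,\partial^{1-j}$ in $K_a^{-1}K^{(j-1)}$ are holomorphic at $a$. Let $\sigma_{j,a}$ be the coefficient of $\partial^{-j}$. Its polar part does not change if $K_a$ is replaced by an equivalent dressing, or if $K^{(j-1)}$ is multiplied on the right by a regular dressing. In particular, these polar parts are $\Lambda$-periodic.

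Choose representatives of $\Sigma/\Lambda$ and define
\begin{equation}\label{rec}
s_j(x)=-\sum_{a\in\Sigma/\Lambda}\Res_{y=a}Z(x-y)\,\sigma_{j,a}(y),\qquad
h_j=-\sum_{a\in\Sigma/\Lambda}\Res_{y=a}\sigma_{j,a}(y).
\end{equation}
Then $s_j+\sigma_{j,a}$ is holomorphic at $a$, and $s_j(x+\omega)=s_j(x)+\omega^*h_j$. This completes the induction.

Suppose two solutions agree up to order $j-1$. The difference of their functions $s_j$ is entire, with increments proportional to $\omega^*$. Its derivative is therefore constant, and \eqref{leg} forces the increments to vanish. So the two values of $h_j$ agree, and the difference is a constant. That constant is removed by a right factor with constant coefficients.
\end{proof}

Put $\cL=K\partial K^{-1}$. By Lemma \ref{lem-K}, $\cL$ has elliptic coefficients and depends only on the $G$-orbit of $(z,p)$. The rotation $x\mapsto\epsilon x$ permutes the local models, so uniqueness shows that $\cL^\ell$ is invariant under it. For $n$ divisible by $\ell$ we define
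\begin{equation}\label{IL}
I_n=-\frac1\ell\,h_{n+1},\qquad L_n=(\cL^n)_+ .
\end{equation}
Then $L_n$ is of the form \eqref{L} and is regular outside $\Sigma$. By Lemma \ref{lem-fix}-(2), it lies in $\cB_\eta$ at every fixed point.

The residues in \eqref{rec} are integrals over circles. Hence, locally on $\cP$, both $K$ and $h$ depend holomorphically on $z$ and polynomially on $p$ and $\nu$.

\begin{lemma}\label{lem-lead}
We have $I_n=\sum_ip_i^n+(\text{terms of lower degree in }p)$.
\end{lemma}

\begin{proof}
By \eqref{Ka}, the coefficient of $\partial^{-j}$ in $K_{a,p}^{-1}$ is $p^{j-1}t^{-1}$ plus terms of lower degree in $p$. By induction, $s_j$ has degree at most $j-1$ in $p$. For $j\ge2$, all other contributions to $\sigma_{j,a}$ have degree at most $j-2$: they are either independent of $p$ or involve at least two factors of negative order. So the leading part of $h_{n+1}$ is $-\sum_ap_a^n=-\ell\sum_ip_i^n$.
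\end{proof}

\begin{lemma}\label{lem-per}
Let $j\ge1$ and $\omega\in\Lambda$. Along any segment that avoids $\Sigma$,
\[\int_{x_0}^{x_0+\omega}\res\cL^j\,dx=-j\,\omega^*h_j.\]
\end{lemma}

\begin{proof}
Let $\omega\neq0$. Put $\tilde k=k+(\omega^*/\omega)h(k)$, with inverse series $k=\phi(\tilde k)$, and write
\[w(x,k)e^{xk}=\tilde w(x,\tilde k)e^{x\tilde k}.\]
By (K2), the dressing $\tilde K$ with symbol $\tilde w$ is $\omega$-periodic. Since $\cL$ multiplies this formal function by $k$, we have $\cL=\tilde K\phi(\partial)\tilde K^{-1}$.

The integral of $\res$ over a period vanishes on commutators of periodic operators. The integral in the lemma is therefore $\omega$ times the coefficient of $\tilde k^{-1}$ in $\phi(\tilde k)^j$. After the change of variable, this is the coefficient of $k^{-1}$ in $k^j(\omega+\omega^*h'(k))$.
\end{proof}

\section{Colliding poles: the functions $I_n$ are the Hamiltonians}\label{sec-coll}

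We now verify $(*)$ for $I_n$. The separate models $K_a$ degenerate when poles collide. We replace them by one dressing that serves a whole cluster and is polynomial in $B$ and $C$. At a fixed point $\eta$ define
\begin{equation}\label{R}
R=D_\eta-C-\frac{m}{t^m-A}\cdot\frac{\Pi(\vartheta)-\Pi(B)}{\vartheta-B}.
\end{equation}
The last quotient is a polynomial in $\vartheta$ and $B$, of degree $m-1$. So $R$ is a monic differential operator of order $m$.

\begin{lemma}\label{lem-cluster}
Suppose that $A\ne0$ and $AC=\Pi(B)$. Then the dressing $RK_\eta\partial^{-m}$ is equivalent to $K_\eta$ at $t=0$. At each root $t=u$ of $t^m=A$ it is equivalent to the model \eqref{Ka} with momentum $B/u$. It is regular elsewhere.
\end{lemma}

\begin{proof}
At $t=0$ we have $R\in\cB_\eta$, so the claim follows from Lemma \ref{lem-fix}-(1).

Put $Q=(t^m-A)R$. We have
\[(\vartheta-B)(t^m-A)=(t^m-A)(\vartheta-B)+mt^m,\qquad t^mD_\eta=\Pi(\vartheta).\]
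Together with $\Pi(B)=AC$, these give
\[(\vartheta-B)\,Q=(t^m-A)\big[(\vartheta-B)(D_\eta-C)-mC\big].\]
Let $\psi$ be holomorphic at $t=u$ and put $g=Q\psi$. The last identity gives $ug'(u)=(B+\frac{m-1}2)g(u)$. Therefore
\[R\psi=\frac{g}{t^m-A}=\frac{g(u)}{mu^{m-1}}\Big(\frac1{t-u}+\frac Bu\Big)+O(t-u).\]
Since $K_\eta\partial^{-m}$ is regular at $t=u$, Lemma \ref{lem-mov}-(1) gives the second claim. The third is clear.
\end{proof}

\begin{lemma}\label{lem-symbol}
If $F\in\cH_\mu$, then the top degree part of $F$ in $p$ belongs to $\C[p]^G$. In particular, $F$ is constant if its degree is less than $\ell$.
\end{lemma}

\begin{proof}
The relation $\Pi(B)=AC$ reduces the expression in $(*)$ to the monomials $B^iC^j$ with $i<m$. Their leading terms $u^iq^{i+mj}$ are holomorphic and have distinct degrees, so they cannot cancel. Hence the coefficients of the top degree part are holomorphic on $E^N$ outside codimension two. By Hartogs' theorem they are holomorphic everywhere, and so they are constant.
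\end{proof}

\begin{theorem}[=Theorem \ref{thm2}-(1)]
Every $I_{j\ell}$ lies in $\cH_\mu$, and $\cH_\mu=\C[I_\ell,\dots,I_{N\ell}]$ is the algebra of Hamiltonians in Theorem \ref{thmB}.
\end{theorem}

\begin{proof}
\textbf{Step 1.} We choose cluster dressings near a point lying on exactly one hypertorus.

For $z_1=\eta$, the $m$ moving poles near $\eta$ are the roots of $t^m=A$. The momentum at a root $u$ is $B/u$, with $A,B,C$ as in \eqref{ABC}. So Lemma \ref{lem-cluster} applies.

For $z_1=z_2$, put $t=x-\frac{z_1+z_2}2$ and $\bar p=\frac{p_1+p_2}2$. Form $R$ with $m=2$ and $\nu=(0,1)$, so that $D_\eta=\partial^2$ and $K_\eta=1$. By Lemma \ref{lem-cluster}, the dressing $e^{\bar pt}Re^{-\bar pt}\partial^{-2}$ is equivalent to $K_{z_1,p_1}$ at $z_1$ and to $K_{z_2,p_2}$ at $z_2$, and it is regular elsewhere.

The other clusters in the same $\Z_\ell$-orbit are treated by rotation.

\textbf{Step 2.} We prove $(*)$.

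Surround each cluster, and each remaining point of $\Sigma$, by a small fixed closed disc. In \eqref{rec}, replace $K_a$ by the cluster dressing for all $a$ in a cluster. This does not change the polar parts. The sum of the residues in a disc is then a single integral over a slightly larger circle.

Outside the discs, each coefficient of these dressings is polynomial in $B$, $C$ and the remaining momenta. It is holomorphic in $A$ and the remaining positions, including at $A=0$. By induction on $j$, the same holds for $s_j$ outside the discs, and for $h_j$. Hence $I_n\in\cH_\mu$.

\textbf{Step 3.} The power sums $\sum_ip_i^{j\ell}$ with $1\le j\le N$ generate $\C[p]^G$. By Lemmas \ref{lem-lead} and \ref{lem-symbol} and induction on the degree, $I_\ell,\dots,I_{N\ell}$ generate $\cH_\mu$. The same induction shows that the Hamiltonians in Theorem \ref{thmB} generate $\cH_\mu$.
\end{proof}

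\section{Separated poles: the obstructions form the gradient}\label{sec-grad}

At a moving pole $a$, the operator $K_a^{-1}\cL^nK_a$ is regular. By Lemma \ref{lem-mov}-(2), two numbers obstruct the invariance of $V_{a,p_a}$ under $L_n$. We now compute them.

\begin{lemma}\label{lem-key}
Near $x=z_i$ we have
\begin{equation}\label{key}
L_n=M_i+\frac{\partial I_n}{\partial z_i}\,(x-z_i)+\frac{\partial I_n}{\partial p_i}\,(\partial-p_i),
\qquad M_iV_{z_i,p_i}\subset V_{z_i,p_i}.
\end{equation}
\end{lemma}

\begin{proof}
Write $L_n=M_i+\alpha_it+\beta_i\nabla$ as in Lemma \ref{lem-mov}-(2). Let $\delta$ be a tangent vector to $\cP$, and put
\[\Xi=\delta K\,K^{-1},\qquad \varphi=\res(\Xi\cL^n).\]
We compute the sum of the residues of $\varphi$ in a period parallelogram in two ways.

\textbf{Step 1.} The sum equals $\delta h_{n+1}$.

By (K2) we have $\Xi(x+\omega)=\Xi(x)+\omega^*\,\delta h(\cL)$. Hence
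\[\varphi(x+\omega)=\varphi(x)+\omega^*g(x),\qquad g=\delta h_{n+1}+\sum_{j=1}^{n-1}\delta h_j\,\res\cL^{n-j}.\]
Here we used that $\res\cL^{-1}=1$ and that $\res\cL^i=0$ for $i=0$ and $i\le-2$. The integral of $\varphi$ around the parallelogram is
\[\omega_1^*\int_{x_0}^{x_0+\omega_2}g\,dx-\omega_2^*\int_{x_0}^{x_0+\omega_1}g\,dx.\]
By Lemma \ref{lem-per}, the terms with $j<n$ cancel. By \eqref{leg}, what remains is $2\pi i\,\delta h_{n+1}$.

\textbf{Step 2.} The sum equals $-\ell\sum_i(\alpha_i\,\delta z_i+\beta_i\,\delta p_i)$.

Near $a\in\Sigma$ write $K=K_aU$ with $U$ regular. By Cauchy's formula, $\delta U$ is regular too. We have
\[\Xi\cL^n=\delta K_a\,K_a^{-1}\cL^n+K_a\big(\delta U\,\partial^nU^{-1}\big)K_a^{-1},\]
and the second term has trace zero. At a fixed point $\delta K_a=0$, so there is no residue.

Let $a=z_i$. A product of two operators of negative order has no term $\partial^{-1}$. Therefore
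\[\Res_a\varphi=\Tr_a(\delta K_a\,K_a^{-1}L_n).\]
From \eqref{Ka} we get $\delta K_a=[Y,K_a]$, where $Y=\delta p_i\,t-\delta z_i\,\nabla$. Thus
\[\Tr_a(\delta K_a\,K_a^{-1}M_i)=\Tr_a(YM_i)-\Tr_a(YK_a^{-1}M_iK_a)=0,\]
because $YM_i$ is a differential operator and $K_a^{-1}M_iK_a$ is regular. Furthermore,
\[\delta K_a\,K_a^{-1}=-\delta z_i\,t^{-2}\nabla^{-1}-\big(\delta p_i\,t^{-1}+\delta z_i\,t^{-3}\big)\nabla^{-2}+O(\nabla^{-3}).\]
Multiplying on the right by $\alpha_it+\beta_i\nabla$ gives
\[\Res_a\varphi=-\alpha_i\,\delta z_i-\beta_i\,\delta p_i.\]
By symmetry, each of the $\ell$ points of the orbit contributes the same amount.

Comparing the two steps and using \eqref{IL}, we obtain $\delta I_n=\sum_i(\alpha_i\,\delta z_i+\beta_i\,\delta p_i)$.
\end{proof}

\begin{theorem}[=Theorem \ref{thm2}-(2)]
Let $\nu$ be integral. The elements of $\Op_{r\ell}(\nu,N)$ are exactly the operators $L_f(z,p)$ with $dI_f(z,p)=0$. Such an operator determines $f$ and the $G$-orbit of $(z,p)$.
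\end{theorem}

\begin{proof}
\textbf{Step 1.} Suppose that $dI_f(z,p)=0$.

By \eqref{key} and symmetry, $L_f$ preserves $V_{a,p_a}$ at every moving pole. It lies in $\cB_\eta$ at every fixed point and is regular elsewhere. By Lemma \ref{lem-ind}, it has the prescribed indices and only meromorphic eigenfunctions. Theorem \ref{thmA} gives $L_f\in\Op_{r\ell}(\nu,N)$.

\textbf{Step 2.} Suppose that $L\in\Op_{r\ell}(\nu,N)$.

By Theorem \ref{thmA} and Lemma \ref{lem-ind}, $L$ lies in each $\cB_\eta$ and preserves the spaces $V_{a,p_a}$ of a point $(z,p)\in\cP$. Let $K$ be the global dressing of this point. By Lemmas \ref{lem-mov}-(1) and \ref{lem-fix}-(1), the operator $K^{-1}LK$ is regular everywhere.

Consider any invariant pseudodifferential operator $P$ with elliptic coefficients such that $K^{-1}PK$ is regular everywhere. Its leading coefficient is a holomorphic elliptic function, hence a constant. By invariance, its order is then a multiple of $\ell$. Subtracting a multiple of the corresponding power of $\cL^\ell$ lowers the order and keeps these properties.

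Applying this repeatedly to $L$, we find $f$ such that $L-\sum_{j=0}^rf_j\cL^{j\ell}$ has negative order. Thus $L=L_f(z,p)$. Since $L$ preserves each $V_{z_i,p_i}$, formula \eqref{key} and Lemma \ref{lem-mov}-(2) give $dI_f(z,p)=0$.

\textbf{Step 3.} The poles of $L$ determine the orbits of the $z_i$, and Lemma \ref{lem-ind}-(1) determines the momenta. Then $f$ is determined, because the operators $L_{j\ell}$ have distinct orders.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{thm2}-(1) and Lemma \ref{lem-symbol}, $I_\ell$ is the lowest Hamiltonian up to a constant. Apply Theorem \ref{thm2}-(2) with $r=1$. Then $I_f=I_\ell$, and $f_0$ is the additive constant.
\end{proof}

\begin{remark}
For $\ell=2$ write $\mu_{1,2}=\pm\mu_\eta$ at the half period $\eta$. Lemma \ref{lem-symbol} gives, up to a constant,
\[I_2=\sum_ip_i^2-\sum_{i,\eta}\mu_\eta^2\,\wp(z_i-\eta)-2\sum_{i<j}\big(\wp(z_i-z_j)+\wp(z_i+z_j)\big).\]
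The indices $-g_\eta,g_\eta+1$ correspond to $\mu_\eta=g_\eta+\frac12$. The equations $dI_2=0$ then say that $p=0$ and that $z$ solves the system considered in \cite{T}.
\end{remark}

\section{The case of large parameters: existence}\label{sec-exist}

It remains to find a critical point. We take $\mu$ large, and place all $N$ particles near a critical point of the Hamiltonian of a single particle.

\begin{lemma}\label{lem-rank1}
Let $\ell\in\{3,4,6\}$ and $N=1$. There are parameters $\mu$, a function $H=p^\ell+\cdots$ in $\cH_\mu$, and a point $(z_*,p_*)\in\cP$ at which
\[H=H_*+a(p-p_*)^2+d(z-z_*)^2+(\text{terms of order}\ge3),\qquad ad\ne0.\]
\end{lemma}

\begin{proof}
For $\ell=3$ take $H=p^3-3\wp(z)p$. Here $\mu=(0,\sqrt3,-\sqrt3)$ at the origin and $\mu=0$ at the other fixed points. Let $z_*$ be a half period, and let $p_*^2=\wp(z_*)$, which is nonzero.

For $\ell=4,6$ take $H=(p^2-\wp(2z))^{\ell/2}$. At a $2$-torsion point, $\mu$ consists of $\frac12$ and $-\frac12$, each repeated $m/2$ times. At the other fixed points $\mu=0$. Let $p_*=0$, and let $2z_*$ be a half period with $\wp(2z_*)\ne0$.

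We check $(*)$. If $m=\ell$, then $H-C$ is a series in $A$ and $B$. If $m=2$, then $p^2-\wp(2z)-C$ is holomorphic in $A$. At the remaining fixed points, $H$ is holomorphic and invariant. Finally, $z_*$ has trivial stabilizer, and $\wp''\ne0$ at a half period.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $\mu$ and $H$ from Lemma \ref{lem-rank1}. For $N$ particles and $c\ne0$ put
\[I^c(z,p)=c^\ell I_\ell(z,p/c),\qquad\text{with $I_\ell$ computed for the parameters }\mu/c.\]
This is a Laurent polynomial in $c$ with leading term $\sum p_i^\ell$. On $z_i=\eta$ it satisfies $(*)$ with the parameters $\mu$. On $z_1=z_2$ it satisfies $(*)$ with $C=q^2-c^2/(4u^2)$; we call this the \emph{pair condition}.

\textbf{Step 1.} After subtracting a function of $c$ alone, $I^c$ is a polynomial in $c$, and its value at $c=0$ is $\Phi_0=\sum_iH(z_i,p_i)$.

The conditions on $z_i=\eta$ are linear and independent of $c$, so they hold for each coefficient of $I^c$. Near $z_1=z_2$, expand $I^c$ in the monomials $B^iC^j$ with $i<2$, by descending degree in $q$. The coefficients are holomorphic, and they are Laurent polynomials in $c$. It follows that the coefficient of the lowest power of $c$ in $I^c$ is holomorphic across $z_1=z_2$.

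The proof of Lemma \ref{lem-symbol} therefore applies to that coefficient. If the power is negative, the coefficient has degree less than $\ell$ in $p$, so it is a constant and can be subtracted. We repeat this until no negative powers remain. The same argument then shows that $I^0-\Phi_0$ is constant.

\textbf{Step 2.} We expand $I^c$ near $z_1=\dots=z_N=z_*$.

The only hypertori there are $z_i=z_j$. Let
\[y_i=p_i+c\sum_{j\ne i}\frac{1}{z_i-z_j}\,s_{ij}\]
be the classical Dunkl operators of $S_N$, and let $e$ be the symmetrizer. For a symmetric function $\Phi=\sum_\gamma\phi_\gamma(z)p^\gamma$ with holomorphic coefficients, define the function $\widehat\Phi$ by
\[\widehat\Phi\,e=e\sum_\gamma\phi_\gamma(z)y^\gamma\,e.\]
It is a local section of the spherical Cherednik algebra \cite{EG,EFMV}, so it satisfies the pair condition. It is polynomial in $c$, equals $\Phi$ at $c=0$, and has the same top degree part as $\Phi$.

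The function $I^c-\widehat\Phi_0$ satisfies the pair condition and is divisible by $c$. As in Lemma \ref{lem-symbol}, its top degree part $\Phi$ is holomorphic. We subtract $\widehat\Phi$ and repeat. This gives
\[I^c=\widehat\Phi_0+c\,\widehat\Phi_1,\]
where $\Phi_1$ is holomorphic in $z$ and polynomial in $p$ and $c$.

Substitute $z_i=z_*+\sqrt c\,\zeta_i$ and $p_i=p_*+\sqrt c\,\pi_i$. Then $y_i=p_*+\sqrt c\,y_i'$, where the $y_i'$ are the Dunkl operators in $(\zeta,\pi)$ with coupling $1$. They satisfy
\[\sum_iy_i'^2=\sum_i\pi_i^2-2\sum_{i<j}(\zeta_i-\zeta_j)^{-2}.\]
Hence, up to an additive function of $c$,
\begin{equation}\label{limit}
\frac{I^c}{c}=a\sum_i\pi_i^2+d\sum_i\zeta_i^2-\sum_{i<j}\frac{2a}{(\zeta_i-\zeta_j)^2}+O(\sqrt c),
\end{equation}
locally uniformly where the $\zeta_i$ are distinct.

\textbf{Step 3.} We conclude.

Put $\zeta_i=\kappa\xi_i$ with $\kappa^4=-2a/d$. The potential in \eqref{limit} becomes a nonzero multiple of
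\[\sum_i\xi_i^2+\sum_{i<j}(\xi_i-\xi_j)^{-2}.\]
On the real chamber $\xi_1<\dots<\xi_N$, this function is proper and has positive definite Hessian. It therefore has a nondegenerate minimum. By the implicit function theorem, $I^c$ has a nondegenerate critical point in $\cP$ for small $c\ne0$.

Thus $I_\ell$ has a nondegenerate critical point for some $\nu$, and hence a critical point for all $\nu$ in a nonempty open set. Now $I_\ell$ is a regular function on the algebraic variety $\cP$ and is polynomial in $\nu$. By Chevalley's theorem, the set of $\nu$ for which it has a critical point is constructible. Since this set has interior points, it contains the complement of a hypersurface $\{\Delta=0\}$. For integral $\nu$ outside the hypersurface, Theorem \ref{thm1} gives $\Op_\ell(\nu,N)\ne\emptyset$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} H. Airault, H. P. McKean and J. Moser, Rational and elliptic solutions of the Korteweg--de Vries equation and a related many-body problem. Comm. Pure Appl. Math. 30 (1977), 95--148.

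\bibitem{BN} D. Ben-Zvi and T. Nevins, From solitons to many-body systems. Pure Appl. Math. Q. 4 (2008), 319--361.

\bibitem{CH} R. C. Cannings and M. P. Holland, Right ideals of rings of differential operators. J. Algebra 167 (1994), 116--141.

\bibitem{CS} O. Chalykh and A. Silantyev, KP hierarchy for the cyclic quiver. J. Math. Phys. 58 (2017), 071702.

\bibitem{CL} Z. Chen and C.-S. Lin, Monodromy of a generalized Lam\'e equation of third order. arXiv preprint, 2022.

\bibitem{CM} R. Conti and D. Masoero, Counting monster potentials. arXiv:2009.14638.

\bibitem{EFMV} P. Etingof, G. Felder, X. Ma and A. Veselov, On elliptic Calogero--Moser systems for complex crystallographic reflection groups. J. Algebra 329 (2011), 107--129.

\bibitem{EG} P. Etingof and V. Ginzburg, Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism. Invent. Math. 147 (2002), 243--348.

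\bibitem{ER} P. Etingof and E. Rains, On algebraically integrable differential operators on an elliptic curve. SIGMA 7 (2011), 062.

\bibitem{K} I. M. Krichever, Elliptic solutions of the Kadomtsev--Petviashvili equation and integrable systems of particles. Funct. Anal. Appl. 14 (1980), 282--290.

\bibitem{PZ} V. Prokofev and A. Zabrodin, Elliptic solutions to the KP hierarchy and elliptic Calogero--Moser model. J. Phys. A 54 (2021), 305202.

\bibitem{T} A. Treibich, Hyperelliptic tangential covers and even elliptic finite-gap potentials, back and forth. arXiv:2501.16483.

\bibitem{Wei} R. Weikard, On commuting differential operators. Electron. J. Differential Equations 2000, No. 19.

\bibitem{Wil} G. Wilson, Collisions of Calogero--Moser particles and an adelic Grassmannian. Invent. Math. 133 (1998), 1--41.

\end{thebibliography}

\end{document}
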